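\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Wel}{\textsc{Wel}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Alloc}{\mathcal{F}}
\newcommand{\Mech}{\mathcal{M}}
\newcommand{\Domain}{\mathcal{X}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Impossibility of\\ Black-Box Mechanism Design with Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider black-box reductions that turn a welfare maximization algorithm into an incentive compatible mechanism. Gergatsouli, Lucier, and Tzamos showed that every efficient reduction loses a polynomial factor in expected welfare, even for one additive buyer with independent values for $n$ goods and a downward-closed feasibility constraint.

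We give a short proof of their theorem. It consists of two applications of Markov's inequality, a union bound over the queries, and the incentive constraints between two types. The hard instance is the algorithm that hands the buyer their $k$ favorite goods. The proof also gives a stronger bound: a reduction that makes $q$ queries loses a factor of $\Omega(\sqrt{n/\log(qn)})$, even when the values are i.i.d.\ on $\{0,1,2\}$. The same bound holds for maximal-in-distributional-range reductions with $n$ single-parameter agents.
\end{abstract}

\section{Introduction}

Can incentives be added to an allocation algorithm without looking inside it? A black-box transformation tries to do this. It receives a report of the agents' values, queries the algorithm on inputs of its choice, and returns an allocation and payments. The resulting mechanism should be incentive compatible, and its expected welfare should be close to that of the algorithm. The transformation may know the prior, but it learns which allocations are feasible only through its queries.

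For Bayesian incentive compatibility (BIC), Hartline and Lucier~\cite{HL10} constructed such a transformation for single-parameter agents. Later work extended it to multi-dimensional types~\cite{BH11,HKM15,DHKN17}, with a number of queries that grows with the size of an agent's type space. For an additive buyer that size is exponential in the number of goods. Gergatsouli, Lucier, and Tzamos~\cite{GLT19} showed that a cost of this kind cannot be avoided. Their main theorem gives constants $\epsilon,c>0$ such that, for one additive buyer with independent values for $n$ goods, every BIC transformation with $e^{n^\epsilon}$ queries loses a factor of $n^c$ on some downward-closed instance. The loss they state is of order $n^{1/4}$.

\subsection{Our Results}

We give a simpler proof of this theorem, and of its companion in~\cite{GLT19} on maximal-in-distributional-range (MIDR) transformations. Our proof works for every $\epsilon\in(0,1)$ and every $c<(1-\epsilon)/2$. More generally, $q$ queries force a loss of $\Omega(\sqrt{n/\log(qn)})$, so a constant approximation requires $2^{\Omega(n)}$ queries.

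The plan of the proof comes from~\cite{GLT19}. One builds an algorithm that appears, from an input $y$, to withhold the goods that $y$ wants, and that appears ordinary from another input $x$. The mechanism serves $y$ poorly because it finds nothing better, and incentives then force it to serve $x$ poorly. We make two changes that remove most of the work.

First, we obtain $y$ from $x$ by \emph{adding} random decoy goods. In~\cite{GLT19} the two inputs are built from sets with a small prescribed overlap. The incentive constraint then controls only that overlap, and it has to be averaged over the overlap's position, which must itself be shown to stay hidden. Here $y$ wants every good that $x$ wants, so the incentive step is one inequality that holds for each pair $(x,y)$.

Second, our hard instance has no hidden structure. It is the algorithm that returns the $k$ most valuable goods. Algorithms with hidden sets occur only in the analysis, so we can build them around an input $x$ that has already been drawn from the prior. Thus we need no step that passes from special inputs to typical ones~\cite[Lemma~5]{GLT19}, and no concentration bounds for the input. The two tail estimates that remain take one line each.

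\subsection{Further Related Work}

Besides the plan above, we take from~\cite{GLT19} the rule of returning nothing when a bundle has a large intersection with a hidden set, the comparison with a baseline algorithm, and the use of a third value $\alpha$ to pass from MIDR to a single buyer. We use none of their lemmas, and we know of no other earlier proof of their theorem.

The technique of hiding a violation of monotonicity from both of the inputs involved goes back to Chawla, Immorlica, and Lucier~\cite{CIL12}. Their two inputs are nested, as ours are, but their result concerns worst-case approximation under a constraint that is not downward-closed. Pass and Seth~\cite{PS14} and Suksompong~\cite{S17} prove further prior-free lower bounds, the latter in downward-closed environments. For a single buyer, the only consequence of incentive compatibility that we use is weak monotonicity~\cite{R87,BCL06}, which we derive below. It is the two-type case of the matching condition of~\cite{HKM15} applied in~\cite{GLT19}.

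\section{Model}
\label{sec:model}

We work in the model of~\cite{GLT19}. Section~\ref{sec:midr} gives the construction and the MIDR bound. Section~\ref{sec:bic} obtains the main theorem by replacing one inequality.

\subsection{Preliminaries}

An outcome is a subset of $[n]$, which we identify with its indicator vector. An input is a vector $v$ in a domain $\Domain\subseteq\mathbb{R}_{\ge 0}^n$, and the welfare of outcome $Z$ on input $v$ is $v\cdot Z=\sum_{i\in Z}v_i$. The coordinates represent either $n$ single-parameter agents or $n$ goods offered to one additive buyer. A feasibility constraint is a family $\Alloc$ of outcomes. It is \emph{downward-closed} if it contains every subset of each of its members. An algorithm for $\Alloc$ is a map $G:\Domain\to\Alloc$. Given a prior $\Dist$, we write $\Wel(G)=\Exp[x\cdot G(x)]$, where $x\sim\Dist$. We use the same notation for randomized allocation rules.

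\subsection{Incentive Constraints}

Let $M$ be a randomized allocation rule. It is \emph{MIDR}~\cite{DD09} if, for all $v,w\in\Domain$,
\begin{equation}\label{eq:midr}
\Exp[w\cdot M(v)]\le\Exp[w\cdot M(w)].
\end{equation}
For a single buyer, $M$ is \emph{dominant strategy incentive compatible} (DSIC) if there are expected payments $P:\Domain\to\mathbb{R}$ such that $\Exp[v\cdot M(v)]-P(v)\ge\Exp[v\cdot M(w)]-P(w)$ for all $v,w\in\Domain$. With one buyer this is also the definition of BIC. Adding this constraint to the one with $v$ and $w$ exchanged cancels the payments and gives \emph{weak monotonicity}:
\begin{equation}\label{eq:wmon}
\Exp[(w-v)\cdot M(v)]\le\Exp[(w-v)\cdot M(w)].
\end{equation}

\subsection{Black-Box Transformations}

A transformation $\Mech$ is a randomized procedure that takes an input $v$, adaptively queries an algorithm $G$, and returns an outcome $\Mech_G(v)$. It may know $\Dist$, and any samples it draws from $\Dist$ count among its coins. It is told that the feasibility constraint is downward-closed, but is not told the constraint. Whenever $G$ is an algorithm for a downward-closed $\Alloc$, all outputs of $\Mech_G$ must lie in $\Alloc$. We call $\Mech$ MIDR, DSIC, or BIC if $\Mech_G$ has that property for every such $G$.

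\subsubsection{Query Complexity}

The transformation has query complexity $q$ if each run makes at most $q$ queries. We use this limit only through the following standard fact. Whenever we compare two runs, they use the same coins.

\begin{lemma}\label{lem:switch}
Let $\Mech$ have query complexity $q$. Fix an input $v$ and an algorithm $G$. Let $G'$ be an algorithm chosen at random, independently of the coins of $\Mech$, with $\Pr[G'(z)\ne G(z)]\le\delta$ for every $z\in\Domain$. Then $\Pr[\Mech_{G'}(v)\ne\Mech_G(v)]\le q\delta$.
\end{lemma}

\begin{proof}
Fix the coins. This fixes the at most $q$ queries of the run with oracle $G$. Except with probability at most $q\delta$, the algorithm $G'$ agrees with $G$ on all of them, and then the two runs are identical.
\end{proof}

\section{A Lower Bound for MIDR Transformations}
\label{sec:midr}

Given $n\ge2$ and $q\ge1$, set
\[
t=\lceil\log_2(qn)\rceil,\qquad r=\big\lfloor\sqrt{n/t}\big\rfloor,\qquad k=rt.
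\]
The welfare loss will be proportional to $r$, and we assume from now on that $r\ge2$. Note that $kr\le n$ and $q2^{-t}\le 1/n$. Let $A(z)$ be the set of the $k$ coordinates on which $z$ is largest, with ties broken by index. This is the optimal algorithm for the downward-closed constraint $\{Z:|Z|\le k\}$.

\begin{theorem}\label{thm:midr}
Let $\Domain=\{0,1\}^n$, and let $\Dist$ set each coordinate to $1$ independently with probability $1/r$. Every MIDR transformation $\Mech$ with query complexity $q$ satisfies $\Wel(\Mech_A)\le\frac{24}{r}\Wel(A)$.
\end{theorem}

The idea is to mix the support of a random input $x$ with an equally dense set of decoys. We then consider an algorithm that withholds a bundle only if the bundle contains many elements of the mixture, including many decoys. Someone who knows only $x$ cannot \emph{find} the decoys, and so never sees a bundle withheld. Someone who knows only the mixture cannot \emph{avoid} the decoys, and so never sees a bundle containing much of the mixture.

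\medskip

We now give the details in a form that serves both theorems. In the next three lemmas, $\Mech$ is any transformation with query complexity $q$, and $\Dist$ is any prior such that
\begin{equation}\label{eq:prior}
\text{the coordinates $x_i$ are independent,}\qquad \Pr[x_i\ge1]=\tfrac1r,\qquad \Pr[x_i=0]=1-\tfrac1r .
\end{equation}

\begin{lemma}\label{lem:alg}
$\Wel(A)\ge k/2$.
\end{lemma}

\begin{proof}
Take $k$ disjoint blocks of $r$ coordinates. Each block contains a value of at least $1$ with probability $1-(1-1/r)^r\ge1/2$, and $A$ does at least as well as choosing the best coordinate of each block.
\end{proof}

Draw $x\sim\Dist$. Independently, draw a set $R\subseteq[n]$ of \emph{decoys} that contains each coordinate independently with probability $1/r$. Let
\[
S=\{i:x_i=1\},\qquad T=\{i:x_i>0\}\cup R,
\]
and define two algorithms:
\[
B(z)=\begin{cases}A(z)&\text{if }|A(z)\cap T|\le10t,\\ \emptyset&\text{otherwise,}\end{cases}
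\qquad\qquad
C(z)=\begin{cases}A(z)&\text{if }|A(z)\cap R|\le3t,\\ B(z)&\text{otherwise.}\end{cases}
\]
For each value of $(x,R)$, both are deterministic algorithms for the constraint $\{Z:|Z|\le k\}$, so the guarantees of $\Mech$ apply to them. Unless we say otherwise, expectations are over $x$, $R$, and the independent coins of $\Mech$.

We first show that $C$ looks like $A$ from the input $x$.

\begin{lemma}\label{lem:x}
$\Exp|\Mech_A(x)\cap S|\le\Exp|\Mech_C(x)\cap S|+1$.
\end{lemma}

\begin{proof}
Condition on $x$, which does not change the distribution of $R$, and fix $z\in\Domain$. If $C(z)\ne A(z)$, then $|A(z)\cap R|>3t$. By Markov's inequality this has probability at most
\[
2^{-3t}\,\Exp\big[2^{|A(z)\cap R|}\big]=8^{-t}(1+1/r)^{k}\le(e/8)^t\le2^{-t}.
\]
By Lemma~\ref{lem:switch}, $\Mech_C(x)\ne\Mech_A(x)$ with probability at most $q2^{-t}\le1/n$. Since $|S|\le n$, this event contributes at most $1$ to the expectation.
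\end{proof}

Next, $C$ looks like $B$ from any input that reveals only $T$.

\begin{lemma}\label{lem:y}
If the input $y\in\Domain$ is a function of $T$, then $\Exp|\Mech_C(y)\cap T|\le10t+1$.
\end{lemma}

\begin{proof}
Condition on $T$, which fixes $y$ and $B$. Whether $i\in T$ depends only on $x_i$ and on whether $i\in R$, so the coordinates remain independent. Each $i\in T$ is now a decoy with probability $\frac{1/r}{2/r-1/r^2}\ge\frac12$.

Fix $z\in\Domain$. If $|A(z)\cap T|\le10t$, then $C(z)=B(z)=A(z)$. Otherwise, $C(z)\ne B(z)$ requires $|A(z)\cap R|\le3t$. By Markov's inequality this has probability at most
\[
2^{3t}\,\Exp\big[2^{-|A(z)\cap R|}\,\big|\,T\big]\le8^t(3/4)^{10t}\le2^{-t},
\]
where the last step uses $3^{10}<2^{16}$. By Lemma~\ref{lem:switch}, $\Mech_C(y)\ne\Mech_B(y)$ with probability at most $1/n$, and this event contributes at most $1$ to the expectation. Finally, $B$ is an algorithm for the downward-closed constraint $\{Z:|Z\cap T|\le10t\}$, so feasibility gives $|\Mech_B(y)\cap T|\le10t$.
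\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:midr}]
Let $y$ be the indicator vector of $T$. For each $(x,R)$ the rule $\Mech_C$ is MIDR, so \eqref{eq:midr} gives $\Exp|\Mech_C(x)\cap T|\le\Exp|\Mech_C(y)\cap T|$. Since $S\subseteq T$, Lemmas~\ref{lem:x} and~\ref{lem:y} yield
\[
\Wel(\Mech_A)=\Exp|\Mech_A(x)\cap S|\le\Exp|\Mech_C(x)\cap S|+1\le\Exp|\Mech_C(y)\cap T|+1\le10t+2.
\]
This is at most $12t=12k/r$, and Lemma~\ref{lem:alg} completes the proof.
\end{proof}

\section{A Lower Bound for Multi-Dimensional Transformations}
\label{sec:bic}

We turn to the main theorem. The coordinates are now $n$ goods, and an input is the valuation of a single additive buyer.

\subsection{Construction}

Keep the parameters $t,r,k$ and the algorithm $A$. Fix any $\alpha\ge2$, which may depend on $n$, and let $\Domain=\{0,1,\alpha\}^n$. The reader may take $\alpha=2$; the type space of~\cite{GLT19} is the case $\alpha=2n^{1/4}$. Under $\Dist$ the values are i.i.d., with
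\[
\Pr[x_i=\alpha]=\frac1{\alpha n},\qquad \Pr[x_i=1]=\frac1r-\frac1{\alpha n},\qquad \Pr[x_i=0]=1-\frac1r .
\]
This prior has full support and satisfies \eqref{eq:prior}. We define $x,R,S,T,B,C$ as in Section~\ref{sec:midr}, and let $y=\alpha\cdot T$ be the type with value $\alpha$ on $T$ and $0$ elsewhere. Lemmas~\ref{lem:alg}--\ref{lem:y} made no use of incentives, and they apply as stated.

\subsection{Replacing MIDR by Weak Monotonicity}

\begin{theorem}\label{thm:dsic}
For this type space and prior, every DSIC transformation $\Mech$ with query complexity $q$ satisfies $\Wel(\Mech_A)\le\frac{48}{r}\Wel(A)$.
\end{theorem}

\begin{proof}
Fix $(x,R)$. The vector $y-x$ equals $\alpha-1\ge\alpha/2$ on $S$, lies between $0$ and $\alpha$ on $T$, and vanishes outside $T$. Applying \eqref{eq:wmon} to $\Mech_C$, with expectations over its coins, we get
\begin{equation}\label{eq:step}
\tfrac\alpha2\,\Exp|\Mech_C(x)\cap S|\le\Exp[(y-x)\cdot\Mech_C(x)]\le\Exp[(y-x)\cdot\Mech_C(y)]\le\alpha\,\Exp|\Mech_C(y)\cap T|.
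\end{equation}
Now average over $(x,R)$. The goods outside $S$ have total expected value $n\cdot\alpha\cdot\frac1{\alpha n}=1$. Using this fact, Lemma~\ref{lem:x}, inequality \eqref{eq:step}, and Lemma~\ref{lem:y} in turn,
\[
\Wel(\Mech_A)\le\Exp|\Mech_A(x)\cap S|+1\le\Exp|\Mech_C(x)\cap S|+2\le2\,\Exp|\Mech_C(y)\cap T|+2\le20t+4.
\]
This is at most $24t=24k/r$, and Lemma~\ref{lem:alg} completes the proof.
\end{proof}

We can now read off the main theorem of~\cite{GLT19} (Theorems~3 and~4 there), with explicit constants.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$ and $0<c<(1-\epsilon)/2$, and let $n$ be sufficiently large. For one additive buyer and $n$ goods, there are an i.i.d.\ prior $\Dist$ and an algorithm $A$ for a downward-closed constraint such that every DSIC (equivalently, BIC) transformation $\Mech$ with query complexity $e^{n^\epsilon}$ satisfies $\Wel(\Mech_A)\le\Wel(A)/n^c$.
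\end{theorem}

\begin{proof}
For $q=e^{n^\epsilon}$ we have $t=O(n^\epsilon)$ and $r=\Omega(n^{(1-\epsilon)/2})$, so $r\ge48n^c$ for large $n$. Apply Theorem~\ref{thm:dsic}.
\end{proof}

A BIC transformation for general additive buyers must in particular handle one buyer, so it is subject to the same bound. The same substitution in Theorem~\ref{thm:midr} gives the MIDR result of~\cite[Theorem~2]{GLT19}.

\begin{remark}
The introduction of~\cite{GLT19} also mentions transformations that are DSIC with high probability. Suppose that for each algorithm, fixing the coins of $\Mech$ gives a DSIC rule with probability at least $1-\delta$. For the algorithm $C$, inequality \eqref{eq:step} holds for those coins, and for all other coins feasibility gives $|\Mech_C(x)\cap S|\le k$. The bound on $\Wel(\Mech_A)$ grows by $\delta k$, so Theorem~\ref{thm:dsic} holds with $48/r+2\delta$ in place of $48/r$.
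\end{remark}

\begin{remark}
It matters that the value $\alpha$ is rare. Consider the transformation that allocates $\{i\in G(v):v_i=\alpha\}$ at a price of $\alpha$ per good. It is DSIC, since the truth gives utility zero and no report gives more. It keeps all the welfare that $G$ obtains from goods of value $\alpha$. Under the prior in Section~4.1 of~\cite{GLT19}, a nonzero value equals $\alpha$ with probability $1/\alpha$, and these goods carry at least half the welfare of the algorithms constructed there. That probability therefore has to be lowered, which is why we do not reuse it. The statement of their theorem leaves the prior free and is not affected.
\end{remark}

\section{Conclusion}

The lower bound uses each requirement on a transformation for one algorithm: welfare for $A$, feasibility for $B$, and incentive compatibility for $C$. The three conflict because $C$ looks like $A$ from the buyer's type, and looks like $B$ once decoys are added to that type.

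For our instance the analysis is tight up to a constant. Allocating $A(z)$ for a fixed $z$ at no charge takes one query and has welfare at least $k/r$, while $\Wel(A)\le k+1$. We do not know whether other product priors force a loss much larger than $\sqrt{n/\log(qn)}$. Nor does our proof settle the question, left open in~\cite{CIL12,GLT19}, of DSIC transformations that preserve expected welfare for single-parameter agents. Passing from $x$ to $y$ changes many coordinates at once, which no single agent can do in that setting.

\begin{thebibliography}{99}

\bibitem{BH11}
X.~Bei and Z.~Huang.
Bayesian incentive compatibility via fractional assignments.
In \emph{SODA}, 2011.

\bibitem{BCL06}
S.~Bikhchandani, S.~Chatterji, R.~Lavi, A.~Mu'alem, N.~Nisan, and A.~Sen.
Weak monotonicity characterizes deterministic dominant-strategy implementation.
\emph{Econometrica}, 74(4), 2006.

\bibitem{CIL12}
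S.~Chawla, N.~Immorlica, and B.~Lucier.
On the limits of black-box reductions in mechanism design.
In \emph{STOC}, 2012. Preprint at arXiv:1109.2067.

\bibitem{DD09}
S.~Dobzinski and S.~Dughmi.
On the power of randomization in algorithmic mechanism design.
In \emph{FOCS}, 2009.

\bibitem{DHKN17}
S.~Dughmi, J.~Hartline, R.~Kleinberg, and R.~Niazadeh.
Bernoulli factories and black-box reductions in mechanism design.
In \emph{STOC}, 2017.

\bibitem{GLT19}
E.~Gergatsouli, B.~Lucier, and C.~Tzamos.
The complexity of black-box mechanism design with priors.
In \emph{EC}, 2019. Our references are to the version at arXiv:1906.10794.

\bibitem{HKM15}
J.~Hartline, R.~Kleinberg, and A.~Malekian.
Bayesian incentive compatibility via matchings.
\emph{Games and Economic Behavior}, 92, 2015.

\bibitem{HL10}
J.~Hartline and B.~Lucier.
Bayesian algorithmic mechanism design.
In \emph{STOC}, 2010.

\bibitem{PS14}
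R.~Pass and K.~Seth.
On the impossibility of black-box transformations in mechanism design.
In \emph{SAGT}, 2014.

\bibitem{R87}
J.-C.~Rochet.
A necessary and sufficient condition for rationalizability in a quasi-linear context.
\emph{Journal of Mathematical Economics}, 16(2), 1987.

\bibitem{S17}
W.~Suksompong.
On black-box transformations in downward-closed environments.
arXiv:1707.00230, 2017.

\end{thebibliography}

\end{document}
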